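\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\title[Zeros of even and odd period polynomials]{Zeros of even and odd period polynomials:\\ a short computer-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11F67, 30C15}
\keywords{Period polynomials; zeros of polynomials; sign changes; Eichler integral}

\begin{document}

\begin{abstract}
Ko, Mackenzie, Ross and Xue bounded the number of zeros that the even and odd period polynomials of a newform of level $N$ can have off the circle $|X|=1/\sqrt N$. We give a short proof of their theorems that needs no computer verification. We show that every zero off the circle is real, and then count the real zeros with the Eichler integral. The proof also covers the odd polynomial in every weight $k\ge6$ and settles their conjecture on level $16$.
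\end{abstract}

\maketitle

\section{Introduction}

The period polynomial of a normalized newform $f=\sum_{n\ge1}a_f(n)q^n\in S_k(\Gamma_0(N))$ is
\[
 r_f(X)=-\frac{(k-2)!}{(2\pi i)^{k-1}}\sum_{n=0}^{k-2}\frac{(2\pi iX)^n}{n!}\,L(f,k-1-n).
\]
Up to nonzero constant factors, its even and odd parts are the even and odd period polynomials $r_f^+(X)$ and $r_f^-(X)$. Every zero of $r_f$ satisfies $|X|=1/\sqrt N$, by work of El-Guindy and Raji \cite{ER} for $N=1$ and of Jin, Ma, Ono and Soundararajan \cite{JMOS} for all $N$. The polynomials $r_f^\pm$ can vanish off this circle, and Ko, Mackenzie, Ross and Xue \cite{KMRX} bounded the number of such zeros. We reprove their two theorems in the following slightly stronger form. Zeros are counted with multiplicity.

\begin{theorem}\label{thm:even}
Let $f\in S_k(\Gamma_0(N))$ be a newform with $k\ge12$. The number of zeros of $r_f^+$ with $|X|\ne1/\sqrt N$ is at most $4\beta_N^+$, where $\beta_1^+=2$, $\beta_N^+=1$ for $2\le N\le15$, and $\beta_N^+=0$ for $N\ge16$.
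\end{theorem}

\begin{theorem}\label{thm:odd}
Let $f\in S_k(\Gamma_0(N))$ be a newform with $k\ge6$. The number of zeros of $r_f^-$ with $|X|\ne1/\sqrt N$ is at most $4\beta_N^-+1$, where $\beta_N^-=1$ for $N\le3$ and $\beta_N^-=0$ for $N\ge4$.
\end{theorem}

Both proofs go through the next result, which needs no estimate for $L$-values.

\begin{theorem}\label{thm:real}
Let $f\in S_k(\Gamma_0(N))$ be a newform with $k\ge6$. Every zero of $r_f^+$ or $r_f^-$ with $|X|\ne1/\sqrt N$ is real and simple.
\end{theorem}

\begin{remark}
Theorems \ref{thm:even} and \ref{thm:odd} contain \cite[Theorems 1.1 and 1.2]{KMRX}. The first of those has $\beta_{16}^+=1$. The second assumes $k\ge2\log_2N$, which forces $k\ge6$ because $S_k(\Gamma_0(N))=0$ when $k\le4$ and $N\le4$. We also prove \cite[Conjecture 2.2]{KMRX} in Remark \ref{rem:16}.
\end{remark}

\begin{remark}
Conrey, Farmer and Imamo\u{g}lu \cite{CFI} proved the odd case in level one. Choi \cite{ChoiOdd,ChoiEven} and Oh (see \cite[Remark 1.4]{KMRX}) treated higher levels in large weight. The method of \cite{CFI}, as refined in \cite{KMRX}, approximates half of $r_f^\pm$ by a sine or a cosine on the circle. In \cite{KMRX} the error is bounded numerically on several dozen ranges of levels, and sign changes are counted in twelve cases. The newforms that the bounds miss, with weights as large as $74$, are checked by computer, and the odd case in level one is quoted from \cite{CFI}.

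The proof below makes no approximation on the circle, examines no individual newform, and does not distinguish the Fricke signs when counting. Its only numerical input consists of four values of $\zeta(s)$ and a few elementary constants.
\end{remark}

\begin{remark}
We use no theorem from the papers above, but several ideas are borrowed.
\begin{enumerate}
\item The Hadamard product of the completed $L$-function was applied to period polynomials in \cite{JMOS}. Turning its factors into differential operators of orders two and four, as in Lemma \ref{lem:limit}, is the approach of Jin \cite{Jin}, who uses it to locate and interlace the zeros of full binomial sums like \eqref{eq:P}.
\item Factoring a differential operator in order to apply Rolle's theorem goes back to P\'olya \cite{Polya}. The corresponding theory of sign changes of periodic functions is developed by Mairhuber, Schoenberg and Williamson \cite{MSW}.
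\item Lemma \ref{lem:eichler} is the classical transformation law of the Eichler integral \cite{Eichler}. In level one, its leading term gives the model $\sin(2\pi X)+X^{k-2}\sin(2\pi/X)$ of \cite{CFI}.
\end{enumerate}
What we add, in order to reach the even and odd parts, is the function $g(x)+\lambda g(-|x|)$ of Section~\ref{sec:signs} and a factorization \eqref{eq:factor} that is compatible with it.
\end{remark}

The paper is arranged as follows. Section \ref{sec:reformulation} expresses $r_f$ through differential operators. Sections \ref{sec:signs} and \ref{sec:admissible} exhibit a property that these operators preserve, and Section \ref{sec:real} deduces Theorem \ref{thm:real}. Section \ref{sec:argument} bounds the argument of $r_f$ along the real axis. Theorems \ref{thm:even} and \ref{thm:odd} follow in Sections \ref{sec:even} and \ref{sec:odd}.

\section{A reformulation}\label{sec:reformulation}

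Let $f$ be a newform of weight $k=2m+2\ge6$ and level $N$, and put $\omega=2\pi/\sqrt N$. We use the following standard facts; see \cite{AL}, \cite{Deligne} and \cite[Chapters 5 and 14]{IK}.
\begin{itemize}
\item The $a_f(n)$ are real and $|a_f(n)|\le d(n)n^{(k-1)/2}$, where $d$ is the divisor function. If $4\mid N$, then $a_f(n)=0$ for even $n$.
\item We have $f(-1/(N\tau))=\epsilon N^{k/2}\tau^kf(\tau)$ with $\epsilon=\pm1$. The function
\[
 \Lambda(s)=\omega^{-s}\Gamma(s)L(f,s)=\int_0^\infty f\bigl(iy/\sqrt N\bigr)y^{s-1}\,dy
\]
is entire of order one, and $\Lambda(s)=i^k\epsilon\,\Lambda(k-s)$.
\item By the Euler product, $L(f,s)\ne0$ for $\re s>(k+1)/2$.
\end{itemize}
Thus $F(x)=\Lambda(k/2+x)$ is real on the real line, is even or odd, and has all its zeros in the strip $|\re x|\le\frac12$. Define
\begin{equation}\label{eq:P}
 P(z)=\sum_{n=0}^{2m}\frac{(\omega z)^n}{n!}L(f,k-1-n)
 =\frac{\omega^{2m+1}}{(2m)!}\sum_{j=-m}^{m}\binom{2m}{m+j}F(j)z^{m-j}
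\end{equation}
and $P^\pm(z)=P(z)\pm P(-z)$. Then $P(0)>0$, $P'(0)>0$, and $r_f^\pm(X)$ is a nonzero multiple of $P^\pm(i\sqrt NX)$. By the parity of $F$, the map $z\mapsto1/z$ permutes the nonzero zeros of $P^\pm$ and preserves their multiplicities. So it is enough to study $P^\pm$ in the disc $|z|<1$.

In the variable $t=\frac12(z+z^{-1})$, the operator $(z\frac{d}{dz})^2$ becomes
\[
 D=(t^2-1)\frac{d^2}{dt^2}+t\frac{d}{dt}.
\]

\begin{lemma}\label{lem:limit}
The polynomial $P$ is a coefficientwise limit of polynomials of the form $z^mp(t)$ or $z^{m-1}(1-z^2)p'(t)$. Here $p$ is obtained from a real polynomial of degree $m$ with $m$ distinct zeros in $(-1,0)$ by applying finitely many operators of the forms
\begin{equation}\label{eq:operators}
 D+c\quad\bigl(c\ge-\tfrac14\bigr),\qquad
 (D+\gamma^2-\sigma^2)^2+4\sigma^2\gamma^2\quad\bigl(0<\sigma\le\tfrac12,\ \gamma>0\bigr).
\end{equation}
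\end{lemma}

\begin{proof}
Hadamard's theorem gives $F(x)=Cx^\nu\prod(1-x^2/\rho^2)$, with $C$ real and one factor for each pair $\pm\rho$ of nonzero zeros. Group each $\rho=\sigma+i\gamma$ that is neither real nor purely imaginary with $\bar\rho$. Then $F$ is a limit of polynomials $\Phi(x^2)$ or $x\Phi(x^2)$, where $\Phi(D)$ is a nonzero real multiple of a product of operators \eqref{eq:operators}. Put $p=\Phi(D)(2+2t)^m$. Since $(2+2t)^m=\sum_j\binom{2m}{m+j}z^{-j}$, we have
\[
 \sum_j\binom{2m}{m+j}\Phi(j^2)z^{-j}=p(t),\qquad
 \sum_j\binom{2m}{m+j}j\,\Phi(j^2)z^{-j}=\frac{1-z^2}{2z}\,p'(t).
\]
Finally, $(2+2t)^m$ is a limit of polynomials of degree $m$ with $m$ distinct zeros in $(-1,0)$.
\end{proof}

\section{Sign changes}\label{sec:signs}

From now on $\lambda$ ranges over $(-1,1)$. For a smooth real function $g$ on a closed interval centered at $0$, define the continuous function
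\[
 g_\lambda(x)=g(x)+\lambda g(-|x|)=
 \begin{cases}(1+\lambda)g(x)&\text{if }x\le0,\\ g(x)+\lambda g(-x)&\text{if }x\ge0.\end{cases}
\]
The definition gives at once
\begin{equation}\label{eq:rules}
 (ug)_\lambda=u\,g_\lambda\ \text{ for even }u,\qquad
 \sgn\,(g_\lambda)'(x)=\sgn\,(g')_{-\lambda}(x)\ \text{ for }x\ne0.
\end{equation}
We write $g\sim h$ if, for every $\lambda$, the product $g_\lambda h_\lambda$ is positive at both endpoints of the interval. This relation is symmetric and transitive, and it depends only on the values of $g$ and $h$ at the endpoints.

\begin{lemma}\label{lem:rolle}
Let $M=w-(\partial+v_1)(\partial+v_2)$, where $\partial$ is differentiation, $w\ge0$ is smooth and even, and $v_1,v_2$ are smooth, real and odd. If $g\sim Mg$, then for every $\lambda$ the function $(Mg)_\lambda$ has at least as many sign changes as $g_\lambda$.
\end{lemma}

\begin{proof}
If $v$ is odd, then $(\partial+v)h=u^{-1}(uh)'$, where $u(x)=\exp\int_0^xv$ is even and positive. So \eqref{eq:rules} and the mean value theorem, applied to $uh_\lambda$ on each side of $0$, give the following statement, and likewise the one with the signs reversed.
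\begin{itemize}
\item[$(*)$] If $x<x'$ and $h_\lambda(x)\le0\le h_\lambda(x')$, with one inequality strict, then $((\partial+v)h)_{-\lambda}$ is positive somewhere in $(x,x')$.
\end{itemize}
Let $g_\lambda$ alternate strictly in sign at $x_0<\dots<x_n$, where $n\ge1$. Since $g_\lambda$ is nonzero at the endpoints, we may assume, after increasing $n$ if necessary, that these are $x_0$ and $x_n$. There $(Mg)_\lambda$ has the sign of $g_\lambda$. For $0<j<n$, let $J_j$ be the largest interval around $x_j$ on which $g_\lambda\ne0$. These intervals are disjoint, so it suffices to find in each a point where $(Mg)_\lambda$ has the sign of $g_\lambda$.

Say $g_\lambda>0$ on $J_j$, and put $h=(\partial+v_2)g$. As $g_\lambda$ vanishes at both ends of $J_j$, statement $(*)$ shows that $h_{-\lambda}$ is positive at one point of $J_j$ and negative at a later one. By $(*)$ again, $((\partial+v_1)h)_\lambda<0$ somewhere between them. At that point $(Mg)_\lambda>wg_\lambda\ge0$.
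\end{proof}

\section{Admissible polynomials}\label{sec:admissible}

Call a real polynomial $p$ of degree $\ell\ge1$ \emph{admissible} if every $p_\lambda$ has at least $\ell$ sign changes on $[-1,1]$. For example, this holds if $p$ has $\ell$ distinct zeros in $(-1,0)$. Taking $\lambda=0$ shows that the zeros of an admissible $p$ are simple and lie in $(-1,1)$. If $\ell\ge2$, then $p'$ is also admissible, by \eqref{eq:rules} and the mean value theorem.

\begin{lemma}\label{lem:admissible}
Let $p$ be admissible of degree $\ell$, and put $\tilde p(t)=p(t)+\lambda p(-t)$.
\begin{enumerate}
\item In the half-plane $\re t>0$, the polynomial $\tilde p$ has as many zeros as $p$, and they all lie in $(0,1)$.
\item If $\ell\ge2$ and $c>-1$, then $p\sim(D+c)p$ on $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ have $n$ positive zeros. The rational function $p(-t)/p(t)$ has modulus one on the imaginary axis and at infinity, so $\re(\tilde p/p)>0$ there. By the argument principle, $\tilde p$ has exactly $n$ zeros with $\re t>0$. On the other hand, $p_\lambda$ has at least $\ell$ zeros in $(-1,1)$, and exactly $\ell-n$ of them lie in $(-1,0]$. The others are zeros of $\tilde p$ in $(0,1)$.

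(2) We have $Dp=tp'$ at $t=\pm1$, so it suffices to show that $-p'(-1)/p(-1)\ge1$ and $\tilde p'(1)/\tilde p(1)\ge1$. The first quotient is the sum of $1/(1+t_j)$ over the zeros $t_j$ of $p$, which exceeds $\ell/2\ge1$. The second is the sum of $\re\,(1-s_j)^{-1}$ over the zeros $s_j$ of $\tilde p$, and all these terms are positive by (1). If $p$ has a zero in $[0,1)$, then so does $\tilde p$, and that term alone is at least $1$. Otherwise all zeros of $p$ lie in $(-1,0)$. After scaling, $p=\sum c_jt^j$ then has positive coefficients with $c_2\ge c_0$, and
\[
 \tilde p'(1)-\tilde p(1)=\sum_j(j-1)\bigl(1+(-1)^j\lambda\bigr)c_j\ge(1+\lambda)(c_2-c_0)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:preserve}
The operators \eqref{eq:operators} map admissible polynomials of degree $\ell\ge2$ to admissible polynomials of degree $\ell$.
\end{proposition}

\begin{proof}
The degree is preserved because $D$ multiplies the leading coefficient by $\ell^2$. Let $p$ be admissible, and substitute $t=\sin x$ with $|x|\le\pi/2$. This substitution is odd and increasing, so it respects $p\mapsto p_\lambda$, sign changes and $\sim$. It turns $D$ into $-\partial^2$, where $\partial=d/dx$. For $0<\sigma\le\frac12$, put
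\[
 T(x)=\sigma\tan\sigma x,\qquad A=\partial-T,\qquad B=\partial+T.
\]
From $T'=\sigma^2+T^2$ we obtain the operator identities
\begin{equation}\label{eq:AB}
 AB=\partial^2+\sigma^2,\qquad BA=AB-2T',\qquad A\circ T'=T'B.
\end{equation}
Taking $\sigma=\frac12$ gives $D+c=(c+\frac14)-AB$. So Lemmas \ref{lem:rolle} and \ref{lem:admissible}(2) show that $(D+c)p$ is admissible for $c\ge-\frac14$.

Now let $K=(D+\gamma^2-\sigma^2)^2+4\sigma^2\gamma^2$. We have $(A^2-2T')+B^2=2\partial^2-2\sigma^2$, and \eqref{eq:AB} gives $(A^2-2T')B^2=A(AB-2T')B=(\partial^2+\sigma^2)^2$. Hence
\begin{equation}\label{eq:factor}
 K=M_2M_1,\qquad\text{where}\quad M_1=\gamma^2-B^2,\quad M_2=\gamma^2+2T'-A^2.
\end{equation}
Both factors have the form required in Lemma \ref{lem:rolle}, so it remains to check that $M_1p\sim p\sim Kp$. At both endpoints $\partial p=0$, and so $M_1p=(D+c)p$ there, with
\[
 c=\gamma^2-\sigma^2\bigl(1+2\tan^2(\pi\sigma/2)\bigr)\ge-\tfrac34 .
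\]
Thus $M_1p\sim p$ by Lemma \ref{lem:admissible}(2). Next, $(D+\gamma^2-\sigma^2)p$ is admissible by the previous paragraph, so two applications of Lemma \ref{lem:admissible}(2) give $p\sim(D+\gamma^2-\sigma^2)^2p$. Adding $4\sigma^2\gamma^2p$ to the right side gives $p\sim Kp$.
\end{proof}

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

Real values of $X$ correspond to purely imaginary values of $z$. So Theorem \ref{thm:real} follows from part (1) of the next proposition.

\begin{proposition}\label{prop:structure}
The polynomial $P$ has no zeros in $|z|<1$. For $-1<y<1$, let $\vartheta(y)$ be the continuous argument of $P(iy)$ with $\vartheta(0)=0$.
\begin{enumerate}
\item The zeros of $P^+$ in $|z|<1$ are the points $iy$ with $\vartheta(y)\in\frac\pi2+\pi\mathbb Z$, and those of $P^-$ are the points $iy$ with $\vartheta(y)\in\pi\mathbb Z$. All of them are simple.
\item If $\vartheta(y)\in\frac\pi2\mathbb Z$, then $\vartheta'(y)>0$.
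\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be one of the approximations to $P$ in Lemma \ref{lem:limit}. The corresponding $p$ and $p'$ are admissible by Proposition \ref{prop:preserve}. If $0<|z|<1$, then $t\notin[-1,1]$, so $Q(z)\ne0$. If $z$ lies in the half-disc $U=\{|z|<1,\ \re z>0\}$, then also $\re t>0$, so $Q(z)+\lambda Q(-z)\ne0$ by Lemma \ref{lem:admissible}(1), applied with $\lambda$ or $-\lambda$. Since $P(0)\ne0$, Hurwitz's theorem transfers both statements to $P$.

Hence $S(z)=P(z)/P(-z)$ is holomorphic in the disc and omits $(-1,1)$ on $U$. It is not constant, as $P'(0)\ne0$, so by the open mapping theorem it also omits $\pm1$ on $U$. Thus $P^\pm$ has no zeros in $U$, nor, by parity, in $-U$. On the imaginary axis we have $S(iy)=e^{2i\vartheta(y)}$, which locates the zeros as stated.

Suppose that $S(iy)=\pm1$, and write
\[
 \psi(\xi)=\log\frac{S(iy+\xi)}{S(iy)}=c\,\xi^n+O(\xi^{n+1}),\qquad c\ne0,\quad n\ge1.
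\]
The function $\psi$ is real and negative along $n$ arcs leaving $0$, in the directions $\xi$ for which $c\,\xi^n<0$. None of these directions is vertical, since $\psi$ is purely imaginary on the imaginary axis. None has positive real part, since $S$ omits $(-1,1)$ on $U$. The directions are equally spaced, so $n=1$ and the zero is simple. Then $c=2\vartheta'(y)$ is real, and it is positive because the direction $-1/c$ has negative real part.
\end{proof}

\section{The argument on the real axis}\label{sec:argument}

It remains to bound $\vartheta$. Put $b_n=a_f(n)n^{1-k}$, so that $b_1=1$ and $|b_n|\le d(n)n^{-(k-1)/2}$. The Eichler integral
\[
 E(y)=\sum_{n\ge1}b_ne^{in\omega y}
\]
converges absolutely and uniformly for $\im y\ge0$.

\begin{lemma}\label{lem:eichler}
For $y>0$ we have $P(iy)=E(y)-\epsilon\,y^{2m}\,\overline{E(1/y)}$.
\end{lemma}

\begin{proof}
Let $\im y>0$ and $C=(2m)!\,(i/\omega)^{2m+1}$, and consider the differential $f(\tau/\sqrt N)(\tau-y)^{2m}d\tau$. Its integral from $0$ to $i\infty$ is $CP(iy)$, by the binomial theorem and \eqref{eq:P}. Its integral from $y$ to $i\infty$ is $CE(y)$, by termwise integration. The substitution $\tau\mapsto-1/\tau$ then shows that its integral from $0$ to $y$ is $-C\epsilon\,y^{2m}E(-1/y)$. Now let $y$ tend to the positive real axis, and recall that the $b_n$ are real.
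\end{proof}

\begin{remark}\label{rem:16}
If $N=16$, then $\omega=\pi/2$ and $b_n=0$ for even $n$. So $\re E(1)=0$, and Lemma \ref{lem:eichler} gives $r_f^+(\pm\frac14)=0$. The lemma holds with the same proof when $k=4$, and $S_2(\Gamma_0(16))=0$. This proves \cite[Conjecture 2.2]{KMRX}, which asserts this vanishing for every newform of level $16$.
\end{remark}

For the rest of this section, assume that $k\ge10$, or that $k=8$ and $N\ge4$. Put
\[
 \eta=\sum_{n\ge2}n|b_n|\le\zeta\bigl(\tfrac{k-3}2\bigr)^2-1.
\]
Since $\zeta(5/2)<1.35$ and $\zeta(7/2)<1.13$, we have $\eta<0.83$ for $k=8$ and $\eta<0.28$ for $k\ge10$. In both cases $\eta<1$ and $\omega\eta<m$.

Let $H(y)=e^{-i\omega y}E(y)$ and $b=\sum_{n\ge2}|b_n|\le\eta/2$. For all real $x$ and $y$,
\[
 |H(y)-1|\le b,\qquad |H'(x)|\le\omega(\eta-b)\le\omega\eta(1-b)\le\omega\eta\,|H(y)|.
\]
Therefore $\alpha(y)=\omega y+\Arg H(y)$ is a continuous argument of $E(y)$, with
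\begin{equation}\label{eq:alpha}
 |\alpha(y)-\omega y|\le\arcsin(\eta/2),\qquad \alpha'(y)\ge\omega(1-\eta)>0.
\end{equation}
The bound on $H'$ and Bernoulli's inequality also give, for $0<y<1$,
\begin{equation}\label{eq:dominant}
 \frac{|E(1/y)|}{|E(y)|}\le1+\omega\eta\,(y^{-1}-y)<1+m(y^{-2}-1)\le y^{-2m}.
\end{equation}

\begin{proposition}\label{prop:bound}
Let $\Theta$ be a positive integer multiple of $\pi/2$. Suppose that either
\begin{enumerate}
\item[(a)] $\alpha(1)<\Theta$, or
\item[(b)] $N\in\{1,4,16\}$ and $\Theta=\omega$.
\end{enumerate}
Then $0<\vartheta(y)<\Theta$ for $0<y<1$. Consequently, if $(0,\Theta)$ contains $n^+$ odd multiples of $\pi/2$ and $n^-$ multiples of $\pi$, then $r_f^+$ and $r_f^-$ have at most $4n^+$ and $4n^-+1$ zeros off the circle, respectively.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:structure}(2), once $\vartheta$ reaches a multiple of $\pi/2$ it stays strictly above it. So $\vartheta$ takes each such value at most once, and $\vartheta>0$ on $(0,1)$. The last assertion therefore follows from the first and Proposition \ref{prop:structure}(1), since each zero $iy$ with $0<y<1$ accounts for the four zeros $\pm iy$, $\pm i/y$, and $P^-$ also has a simple zero at $0$. For the same reason, it suffices to prove $\vartheta(y)<\Theta$ for $y<1$ close to $1$.

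By Lemma \ref{lem:eichler} and \eqref{eq:dominant}, the quotient $P(iy)/E(y)$ has positive real part for $0\le y<1$. Since $\vartheta(0)=\alpha(0)=0$, it follows that $\vartheta(y)<\alpha(y)+\pi/2<\alpha(1)+\pi/2$. In case (b), every $b_ne^{i(n-1)\omega}$ is real, so $H(1)>0$ and $\alpha(1)=\Theta$. Thus $\vartheta<\Theta+\pi/2$ in both cases, and we may assume that $\alpha(1)>\Theta-\pi/2$.

Put $h(y)=\im\bigl(e^{-i\Theta}E(y)\bigr)=|E(y)|\sin(\alpha(y)-\Theta)$. As $e^{2i\Theta}=\pm1$, Lemma \ref{lem:eichler} gives
\[
 |P(iy)|\sin(\vartheta(y)-\Theta)=h(y)\pm y^{2m}h(1/y).
\]
We need this to be negative, so it is enough to show that
\begin{equation}\label{eq:goal}
 y^{2m}|h(1/y)|<-h(y)\qquad\text{for $y<1$ close to $1$.}
\end{equation}
In case (a) we have $\Theta-\pi/2<\alpha(y)<\alpha(1/y)<\Theta$ for such $y$, and \eqref{eq:goal} follows from \eqref{eq:dominant}. In case (b), the function $h(1+x)=\sum b_ne^{i(n-1)\omega}\sin n\omega x$ is odd in $x$, and it is $C^2$ because $\sum n^2|b_n|<\infty$. So $h(1+x)=cx+o(x^2)$, where $c=|E(1)|\alpha'(1)>0$. For $y=1-x$, the two sides of \eqref{eq:goal} are $cx(1-x)^{2m-1}+o(x^2)$ and $cx+o(x^2)$. The first is smaller for small $x>0$.
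\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

\begin{proof}
We apply Proposition \ref{prop:bound}. For $N=1$ and $N=16$, condition (b) holds with $\Theta=2\pi$ and $\Theta=\pi/2$, which gives $n^+=2$ and $n^+=0$. For $2\le N\le15$, \eqref{eq:alpha} gives $\alpha(1)\le\sqrt2\,\pi+\arcsin0.14<3\pi/2$, so we may take $n^+=1$.

For $N\ge17$ it suffices to show that $\alpha(1)<\pi/2$. Put $\omega_0=2\pi/\sqrt{17}$ and $y_0=\omega_0/\omega\ge1$. By \eqref{eq:alpha} we have $\alpha(1)\le\alpha(y_0)<\pi$, so we only need $\re E(y_0)>0$. From $k\ge12$, $\zeta(9/2)<1.055$ and $\zeta(11/2)<1.0253$, we get
\begin{align*}
 \sum_{n\ge3\text{ odd}}n|b_n|&\le(1-2^{-9/2})^2\,\zeta(9/2)^2-1<0.017,\\
 \sum_{n\text{ even}}|b_n|&\le(2^{-9/2}-2^{-11})\,\zeta(11/2)^2<0.046.
\end{align*}
Also $\cos\omega_0>0.04688$, and $|\cos n\omega_0|\le n\cos\omega_0$ for odd $n$. Hence
\[
 \re E(y_0)=\sum_{n\ge1}b_n\cos n\omega_0>0.04688\cdot0.983-0.046>0.\qedhere
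\]
\end{proof}

\section{Proof of Theorem \ref{thm:odd}}\label{sec:odd}

\begin{proof}
If $k=6$, then $P^-$ is a nonzero multiple of $z(1\pm z^2)$. If $k=8$ and $N\le3$, then $P^-$ has degree $5=4\beta_N^-+1$. The theorem is clear in these cases, and in all others Proposition \ref{prop:bound} applies.

For $N=1$ and $N=4$, condition (b) holds with $\Theta=2\pi$ and $\Theta=\pi$, which gives $n^-=1$ and $n^-=0$. For $N=2,3$, \eqref{eq:alpha} gives $\alpha(1)<\sqrt2\,\pi+\pi/2<2\pi$, so we may take $n^-=1$. For $N\ge5$ we have $\pi/\omega>1$, and $H(\pi/\omega)$ is real and positive. Hence $\alpha(1)<\alpha(\pi/\omega)=\pi$, and we may take $n^-=0$.
\end{proof}

\end{document}
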